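# A Sharp Information Bound on Covariate Balance for All Experimental Designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** *An experimental design improves covariate balance by giving up some of the randomness of coin flips. We determine how much balance a given loss of randomness can buy. Let $\kappa$ be the Kullback–Leibler divergence of a two-arm design from fair coin flips, and let $\nu_1,\dots,\nu_d$ be the factors by which it multiplies the variances of the covariate imbalances. We prove that $\sum_j(\nu_j-1-\log\nu_j)\le2\kappa$. This holds for every design, every dimension and every covariate distribution with finite second moments. It has no error term for a random sample of Poisson size, and needs only a small correction for a sample of fixed size. Rerandomization with a quadratic form attains the bound to leading order: for covariates with bounded kurtosis when $\kappa=o(n)$, and for normal covariates up to $\kappa=n/4$. Since every design has $\kappa\le n\log2$, we also obtain an absolute limit on balance. With as many covariates as units, no design can asymptotically remove 90% of their variance on average. When $d/n$ has a positive limit of at most $1/8$, we identify the best balance over all designs and all covariate distributions to within a relative error of $10^{-15}$.*

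## 1 Introduction

Experimenters can balance covariates by blocking, matching, rerandomization, biased coins or direct optimization. Each method makes some assignments more likely than they would be under coin flips. Concentrating the assignment in this way can improve precision, but it also weakens the protection that randomization offers (Banerjee et al., 2020; Harshaw et al., 2024). A basic question is therefore how much balance can be obtained while retaining a given amount of randomness.

Schindl and Branson (2024) study rerandomization with an arbitrary quadratic form as the balance criterion. They derive its variance reduction factors and optimize over the choice of form. Their analysis fixes the number of covariates and uses a normal approximation, and they leave open whether designs outside their class can do better. The normal approximation cannot settle this. It is not justified when the dimension is comparable to the sample size, or when the design uses an exponentially small share of the assignments, as matching does. In those settings a design might be able to exploit discreteness or nonlinear dependence among the covariates.

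We show that no such structure allows a design to beat the information bound that holds for normal covariates. There are three contributions.

First, we prove that every design satisfies
$$\sum_{j=1}^d(\nu_j-1-\log\nu_j)\le2\kappa ,$$
where the $\nu_j$ are its variance factors and $\kappa$ is its divergence from coin flips (Theorems 1 and 2). Only second moments are assumed. The covariates may be stratum indicators, interactions or kernel features, so the result also gives lower bounds for nonparametric outcome models.

Second, we show that quadratic form rerandomization attains the bound to leading order (Theorems 3 and 4). In the ranges these theorems cover, no design of any kind converts randomness into balance more efficiently.

Third, we obtain a distribution-free limit on the balance of any design, including a fully optimized one. We show that it is essentially exact when $d/n$ is small (Corollary 1 and Theorem 5).

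The results have limitations. They average over a random sample of units, and the inequality is false for some fixed covariate matrices. They concern the signed covariate sums that govern the unadjusted estimator under equal allocation. They do not cover unequal allocation, regression adjustment or designs that observe outcomes.

Section 2 gives notation and Section 3 reviews earlier bounds. Section 4 states the results, Section 5 illustrates them, and Section 6 concludes. All proofs are in the supplementary material.

## 2 Notation

Let $U_1,U_2,\dots$ be i.i.d. baseline records, taking values in any measurable space. Let $X_i\in\mathbb R^d$ be a fixed measurable function of $U_i$. We assume only that $\Sigma=\mathbb E[X_iX_i^T]$ is finite and positive definite. Its eigenvalues are $\lambda_1\ge\dots\ge\lambda_d$. The experiment has $N$ units. Under *fixed sampling* $N=n$. Under *Poisson sampling* $N\sim\mathrm{Poi}(n)$, independently of the records.

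A *design* is any conditional distribution $\pi$ of the assignment $z\in\{-1,1\}^N$ given $U_1,\dots,U_N$. The imbalance and its second moment matrix are
$$S=\frac1{\sqrt n}\sum_{i=1}^Nz_iX_i,\qquad C=\mathbb E[SS^T].$$
With fixed sampling and equal groups, $S=(\sqrt n/2)(\bar X_T-\bar X_C)$. Coin flips give $C=\Sigma$. The *variance factors* $\nu_1\le\dots\le\nu_d$ are the eigenvalues of $\Sigma^{-1/2}C\Sigma^{-1/2}$, and $\bar\nu$ is their average.

The *information* of the design is
$$\kappa=\mathbb E\sum_z\pi(z)\log\{2^N\pi(z)\}.$$
Some examples are:

- Every design has $\kappa\le n\log2$.
- Rerandomization that accepts at least a fraction $\alpha$ of all assignments has $\kappa\le\log(1/\alpha)$.
- Starting from complete randomization with equal groups adds at most $\frac12\log(2n)$.
- Matched pairs has $\kappa=(n/2)\log2$.

Write $\psi(t)=t-1-\log t$, with $\psi(0)=\infty$. For $u\ge0$, let $\nu_*(u)$ be the solution of $\psi(t)=u$ in $(0,1]$. The Kullback–Leibler divergence of $\mathcal N(0,C)$ from $\mathcal N(0,C')$ is denoted $D(C\|C')$, so that $2D(C\|\Sigma)=\sum_j\psi(\nu_j)$.

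For a symmetric matrix $A$, let
$$Q_A(s)=s^TAs,\qquad Z_A=\mathbb E_z\exp\{-Q_A(S)/2\},$$
where $\mathbb E_z$ averages over uniform signs with the sample held fixed. We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms. The letter $c$ denotes an absolute constant that may change from line to line.

## 3 Review of Bounds on Covariate Balance

### 3.1 Rerandomization

Morgan and Rubin (2012) computed the variance factor of Mahalanobis rerandomization under normality, and Li, Ding and Rubin (2018) developed the asymptotic theory. Schindl and Branson (2024) treat general quadratic forms. They show that the Euclidean distance is minimax within that class as the acceptance probability tends to zero. Wang and Li (2022) let the dimension grow and the acceptance probability vanish, provided this probability dominates the error of a normal approximation.

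### 3.2 General designs

Kallus (2018) relates outcome classes to minimax balance criteria. Harshaw et al. (2024) give finite-sample upper bounds for the Gram–Schmidt Walk. The closest statistical result is that of Cytrynbaum (2026). He proves that every design has worst-case excess variance at least of order $n^{-2s/d}$ over outcome classes of smoothness $s$, for covariates with a density bounded above and below on a cube. Our bound needs no density or smoothness, has a sharp constant, and accounts for how random the design is.

### 3.3 Discrepancy of random vectors

Karmarkar et al. (1986), Costello (2009) and Turner, Meka and Rigollet (2020) show that the smallest signed sum of $n$ random vectors has exponential order $2^{-n/d}$, under normality or density assumptions. Their lower bounds combine a small-ball estimate with a union bound over the $2^n$ assignments. That argument fails for general distributions, as Section 5 illustrates. Akbas and Sra (2026) prove lower bounds on partition functions of signed sums, which yield many balanced assignments. We need an upper bound.

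## 4 The Information Bound

### 4.1 Theoretical properties

Our main result is the following.

**Theorem 1.** *Under Poisson sampling, for every $n>0$, every $d$, every covariate distribution and every design,*
$$\sum_{j=1}^d(\nu_j-1-\log\nu_j)\le2\kappa .$$
*Equivalently, $D(C\|\Sigma)\le\kappa$.*

Since $\psi$ is positive on both sides of one, the same budget limits both variance reduction and variance inflation. The theorem follows from an inequality that involves no design.

**Proposition 1.** *Under Poisson sampling, let $A$ be symmetric with $I+\Sigma^{1/2}A\Sigma^{1/2}\succ0$. Then*
$$\mathbb E\log Z_A\le-\tfrac12\log\det(I+\Sigma^{1/2}A\Sigma^{1/2}).$$

This does not follow by moving the expectation inside the logarithm. Indeed, let $A\succeq0$ and let $g$ be standard normal. Since $\cos t\ge1-t^2/2$,
$$\mathbb EZ_A=\mathbb E_g\exp\big\{n\,\mathbb E_X[\cos(g^TA^{1/2}X/\sqrt n)-1]\big\}\ge\det(I+\Sigma^{1/2}A\Sigma^{1/2})^{-1/2}.$$

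The proof instead shows that $\mathbb E\log Z_A$ cannot decrease when $n$ is doubled. Pool two independent experiments with assignments $z$ and $z'$. Once the origin of each unit is forgotten, $(z,z')$ and $(z,-z')$ are independent coin-flip assignments of the pooled sample. The parallelogram law then relates the two sample sizes. Repeated doubling leads to the normal limit, and no rate in the central limit theorem is needed.

The use of doubling and rotation to prove Gaussian extremality is due to Lieb (1990) and was developed in information theory by Geng and Nair (2014). Related identities appear in Ginibre's (1970) duplicate variables for spin systems and in Regev and Stephens-Davidowitz (2017) for lattices. The halving argument of Lovász, Spencer and Vesztergombi (1986) also motivated the proof. To our knowledge, Proposition 1 and its consequences for designs are new.

For fixed $n$ some correction is necessary, because equal groups balance the constant covariate exactly. We give two versions. The first is explicit, and the second remains informative for exponentially small factors.

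**Theorem 2.** *Under fixed sampling with $n\ge6$, every covariate distribution and every design satisfy the following.*

*(a) With $\delta_n=(1+\sqrt{\log n})/\sqrt n$,*
$$\sum_{j=1}^d\psi\big((1-\delta_n)\nu_j+\delta_n\big)\le2\kappa .$$

*(b) For every $0<\varepsilon\le1$,*
$$\sum_{j=1}^d\psi\big(\max\{\nu_j,\varepsilon\}\big)\le2\kappa+c\log n\,\log(n/\varepsilon).$$

Neither correction depends on $d$ or on the covariate distribution.

### 4.2 Precision of the difference-in-means estimator

Consider fixed sampling, with records and square-integrable potential outcomes drawn i.i.d. Suppose the assignment is independent of the outcomes given the records. Let $\tau$ be the sample average treatment effect, and let $\hat\tau=(2/n)\sum_iz_iY_i$. This is the difference in means when the groups are equal.

With $\bar Y_i=\{Y_i(1)+Y_i(0)\}/2$, we have $\hat\tau-\tau=(2/n)\sum_iz_i\bar Y_i$. If $\mathbb E[\bar Y_i\mid U_i]=\beta^TX_i$, then
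$$n\,\mathbb E(\hat\tau-\tau)^2=4\,\mathbb E\operatorname{Var}(\bar Y_1\mid U_1)+4\beta^TC\beta .$$
Only the second term depends on the design.

**Corollary 1.** *Let $\delta=0$ under Poisson sampling, and let $\delta=\delta_n$ under fixed sampling with $n\ge6$. Every design satisfies the following.*

*(i) $\bar\nu\ge\nu_*(2\kappa/d)-\delta$.*

*(ii) The worst-case loss $t=\sup_{|\beta|\le1}\beta^TC\beta$ obeys*
$$\sum_{j=1}^d\psi\big(\min\{1,\,t/\lambda_j+\delta\}\big)\le2\kappa .$$
*In particular, $t\ge\lambda_k\{\nu_*(2\kappa/k)-\delta\}$ for every $k\le d$.*

*(iii) Under fixed sampling, if $n\to\infty$ and $d/\sqrt{n\log n}\to\infty$, then $\bar\nu\ge(1-o(1))\,e^{-1}4^{-n/d}$, uniformly over distributions and designs.*

Part (ii) applies to the unit ball of any reproducing kernel Hilbert space whose kernel has $L^2$ eigenpairs $(\lambda_j,e_j)$. One takes $X_i=(\sqrt{\lambda_j}e_j(U_i))_{j\le d}$. Choosing $k=n$ shows that every design has worst-case loss at least $(0.101-\delta_n)\lambda_n$, for every such kernel and every distribution of the records.

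### 4.3 Attaining the bound with quadratic forms

Fix a target $C_0$ with $\varepsilon\Sigma\preceq C_0\preceq\Sigma$, where $0<\varepsilon\le1$, and set
$$\kappa_0=D(C_0\|\Sigma),\qquad A=C_0^{-1}-\Sigma^{-1}\succeq0 .$$
By Theorem 1, any design with $C\preceq C_0$ has $\kappa\ge\kappa_0$ under Poisson sampling. We now show that rerandomization with $Q_A$ is efficient in this sense.

In *soft* rerandomization, we draw coin flips and accept them with probability $\exp\{-Q_A(S)/2\}$, repeating until acceptance.

**Theorem 3.** *Assume Poisson sampling with $n\ge1$, and that $\mathbb E(v^TX_1)^4\le L(v^T\Sigma v)^2$ for all $v$. Then soft rerandomization with $Q_A$ satisfies*
$$\{\kappa-D(C\|\Sigma)\}+D(C\|C_0)\le\frac{cL^2}{\varepsilon^8}\,\frac{\kappa_0^2}{n}.$$

Both terms on the left are nonnegative. The first is the slack in Theorem 1, and the second is the distance from the target. For fixed $L$ and $\varepsilon$, both are $o(\kappa_0)$ whenever $\kappa_0=o(n)$. In particular, the constant 2 in Theorem 1 cannot be improved for any distribution with finite fourth moments.

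For normal covariates, ordinary rerandomization attains the bound even when its acceptance probability is exponentially small in $n$.

**Theorem 4.** *Assume fixed sampling with $n\ge4$ even, $X_i\sim\mathcal N(0,\Sigma)$ and $(\log n)^2\le\kappa_0\le n/4$. Set $\alpha=\frac14\exp(-\kappa_0-3\sqrt{\kappa_0})$. Let $a$ be the lower $\alpha$-quantile of $Q_A(S)$ over assignments with equal groups. Draw uniformly from those with $Q_A(S)\le a$. Then*
$$\kappa\le\kappa_0+c\sqrt{\kappa_0},\qquad D(C\|C_0)\le c\,\kappa_0^{3/4}/\varepsilon .$$

Neither theorem restricts $d$. The target that gives equality in Corollary 1(ii) with $\delta=0$ has factors $\min\{1,t/\lambda_j\}$. Its matrix $A$ is the positive part of $t^{-1}I-\Sigma^{-1}$. After rescaling, this tends to the Euclidean criterion of Schindl and Branson (2024) as $t\to0$.

### 4.4 The best balance over all designs and distributions

We finally drop any restriction on information. Let $v(n,d)$ be the infimum of $\bar\nu$ over all covariate distributions on $\mathbb R^d$ and all designs, under fixed sampling. Define $v_\gamma=\nu_*(2\log2/\gamma)$.

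**Theorem 5.** *Let $n\to\infty$ through even integers, with $d/n\to\gamma\in(0,\infty)$. Then $\liminf v(n,d)\ge v_\gamma$. If $\gamma\le1/4$ and $w=2^{1/\gamma}$, then*
$$\limsup\sqrt{v(n,d)}\le\sqrt{v_\gamma}+\sqrt{2/\gamma}\;2^{-w/4}.$$
*The upper bound is achieved with normal covariates, by minimizing $S^T\Sigma^{-1}S$ over assignments with equal groups. For $\gamma\le1/8$ it gives $\limsup v(n,d)\le(1+10^{-15})v_\gamma$.*

## 5 Numerical Illustration and Examples

Table 1 evaluates the lower bound of Theorem 5.

| $d/n$ | 1/8 | 1/4 | 1/2 | 1 | 2 | 4 | 10 | 100 |
|---|---|---|---|---|---|---|---|---|
| $v_\gamma$ | $5.6\times10^{-6}$ | 0.0014 | 0.024 | 0.102 | 0.232 | 0.381 | 0.562 | 0.843 |

*Table 1: Asymptotic lower bound on the average variance factor of any design.*

The bound is much stronger at conventional acceptance probabilities. Take Poisson sampling with $d=250$ and any rule that accepts at least 1% of the assignments. Corollary 1(i) gives $\bar\nu>0.75$ for every sample size and covariate distribution.

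Stratification shows why a union bound does not suffice. Let $X_i$ be $\sqrt d$ times the indicator vector of one of $d$ equally likely strata. Use Poisson sampling and let $m=n/d\to\infty$. Under coin flips, $\mathbb P(S=0)=\{(1+o(1))2\pi m\}^{-d/2}$. This is far larger than $2^{-n}$, so a union bound cannot rule out perfect balance.

Now split every stratum at random as evenly as possible. About half the strata have odd size, so $\nu_j\sim1/(2m)$. Stirling's formula gives
$$\frac1d\sum_j\psi(\nu_j)=\log\frac{2m}{e}+o(1),\qquad \frac{2\kappa}{d}=\log\frac{\pi m}{4}+o(1).$$
Since $2/e\approx0.736$ and $\pi/4\approx0.785$, Theorem 1 is nearly tight here too, although the remaining imbalance comes entirely from parity.

Random sampling is essential. If a fixed covariate matrix consists of identical pairs of rows, matching gives $S=0$ in as many as $n/2$ dimensions.

## 6 Discussion and Conclusion

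A single inequality governs the trade-off between randomness and balance for every two-arm design on a random sample. It is the same inequality that holds for normal covariates. Quadratic form rerandomization meets it to leading order over a wide range, which answers the comparison left open by Schindl and Branson (2024) in that range.

Three questions remain open. We do not determine the exact limit of $v(n,d)$ for general $d/n$. We do not know whether the factor $\log n$ in Theorem 2(b) is needed. Finally, the doubling identity uses fair coins, so unequal allocation and multi-arm experiments require another argument.

---

# Supplementary Material

Appendix A contains the variational principle and the doubling lemmas. Appendix B proves the results of Section 4. Replacing $X_i$ by $\Sigma^{-1/2}X_i$ and $A$ by $\Sigma^{1/2}A\Sigma^{1/2}$, we assume throughout that $\Sigma=I$.

## A Preliminary Results

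We use the Gibbs variational principle. For distributions $\pi$ and $\pi_0$ on a finite set,
$$\mathbb E_\pi f\le\log\mathbb E_{\pi_0}e^f+\mathrm{KL}(\pi\|\pi_0),$$
with equality when $\pi\propto\pi_0e^f$. Applying it conditionally on the sample gives, for every design and every symmetric $A$,
$$\kappa+\tfrac12\operatorname{tr}(AC)\ge-\mathbb E\log Z_A. \tag{1}$$
Equality holds for soft rerandomization. All terms are finite because $|S|^2\le(N/n)\sum_i|X_i|^2$. We also use the identity, valid for $C\succ0$ and $A\succ-I$,
$$D(C\|I)-D\big(C\|(I+A)^{-1}\big)=\tfrac12\log\det(I+A)-\tfrac12\operatorname{tr}(AC). \tag{2}$$

Fix a symmetric $A$. For a list $x=(x_1,\dots,x_k)$ of vectors, put
$$Z(x)=\mathbb E_z\exp\Big\{-\tfrac12Q_A\Big(\sum_iz_ix_i\Big)\Big\}.$$
The empty list has $Z=1$.

**Lemma 1.** *If $T$ is a uniformly random subset of $\{1,\dots,k\}$, then*
$$\mathbb E_T\big[Z(x_T)Z(x_{T^c})\big]=Z(x/\sqrt2)^2 .$$

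**Proof.** Let $\sigma_i=1$ on $T$ and $\sigma_i=-1$ on $T^c$. Put $u=\sum_{i\in T}z_ix_i$ and $v=\sum_{i\notin T}z_ix_i$. The left side is the average of $\exp\{-(Q_A(u)+Q_A(v))/2\}$ over $z$ and $\sigma$. By the parallelogram law,
$$Q_A(u)+Q_A(v)=Q_A\Big(\sum_iz_ix_i/\sqrt2\Big)+Q_A\Big(\sum_i\sigma_iz_ix_i/\sqrt2\Big).$$
The vectors $(z_i)$ and $(\sigma_iz_i)$ are independent and uniform, so the average factorizes. ∎

For an integer $k\ge0$ and a real $r>0$, define
$$G(k,r)=\mathbb E\log\mathbb E_z\exp\Big\{-\frac1r\sum_{i<j\le k}z_iz_jX_i^TAX_j\Big\}
=\mathbb E\log Z\Big(\frac{X_1}{\sqrt r},\dots,\frac{X_k}{\sqrt r}\Big)+\frac{k\operatorname{tr}A}{2r}.$$
Averaging over the last sign produces a hyperbolic cosine, which is at least one. Hence $G(k,r)$ is nondecreasing in $k$, and $G(k,r)\ge G(0,r)=0$.

**Lemma 2.** *Let $K_1,K_2$ be i.i.d. nonnegative integer variables with finite variance. Put $K=K_1+K_2$ and*
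$$J=\mathbb E\,\mathrm{KL}\big(\mathrm{Law}(K_1\mid K)\,\|\,\mathrm{Bin}(K,\tfrac12)\big).$$
*Then $\mathbb EG(K_1,r)\le\mathbb EG(K,2r)+J/2$.*

**Proof.** Condition on $K=k$ and let $x_i=X_i/\sqrt r$ for $i\le k$. Independently of these vectors, draw a size from $\mathrm{Law}(K_1\mid K=k)$, and then a uniform subset $T$ of that size. The divergence of $T$ from a uniformly random subset is
$$J_k=\mathrm{KL}\big(\mathrm{Law}(K_1\mid K=k)\,\|\,\mathrm{Bin}(k,\tfrac12)\big).$$
The variational principle and Lemma 1 give
$$\mathbb E_T\log\{Z(x_T)Z(x_{T^c})\}\le2\log Z(x/\sqrt2)+J_k .$$
Add $k\operatorname{tr}A/(2r)$ to both sides, and average over the covariates and over $K$. The left side becomes $2\,\mathbb EG(K_1,r)$, and the right side becomes $2\,\mathbb EG(K,2r)+J$. ∎

## B Proofs from the Main Text

### B.1 Proof of Proposition 1

Let $F(r)$ be the value of $\mathbb E\log Z_A$ under Poisson sampling with mean $r$. Thus
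$$F(r)=\mathbb EG(\mathrm{Poi}(r),r)-\tfrac12\operatorname{tr}A .$$
If $K_1,K_2$ are independent $\mathrm{Poi}(r)$ variables, then $K\sim\mathrm{Poi}(2r)$ and $J=0$. Lemma 2 therefore gives $F(r)\le F(2r)$. It suffices to bound $\limsup_{r\to\infty}F(r)$, with $d$, $A$ and the distribution held fixed.

Suppose first that $X_1$ is bounded. Choose $b\in[0,1)$ with $A\succeq-bI$, and $p>1$ with $bp^2<1$. Let
$$\mathcal E=\Big\{r^{-1}\sum_{i\le N}X_iX_i^T\preceq pI\Big\}.$$
The entries of the sum are compound Poisson with bounded jumps, so $\mathbb P(\mathcal E^c)$ decays exponentially in $r$. On $\mathcal E$, with $g\sim\mathcal N(0,I)$,
$$\mathbb E_ze^{-pQ_A(S)/2}\le\mathbb E_ze^{pb|S|^2/2}=\mathbb E_g\prod_i\cosh\big(\sqrt{pb/r}\,g^TX_i\big)\le\mathbb E_ge^{bp^2|g|^2/2}<\infty .$$
Thus $e^{-Q_A(S)/2}1_{\mathcal E}$ is bounded in $L^p$. Under coin flips, $S$ converges in law to $\mathcal N(0,I)$. Hence
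$$\mathbb E[Z_A1_{\mathcal E}]\to\det(I+A)^{-1/2}.$$
By Jensen's inequality,
$$\mathbb E[1_{\mathcal E}\log Z_A]\le\mathbb P(\mathcal E)\log\frac{\mathbb E[Z_A1_{\mathcal E}]}{\mathbb P(\mathcal E)}\to-\tfrac12\log\det(I+A).$$
Also $|\log Z_A|=O(N^2/r)$, so the contribution of $\mathcal E^c$ vanishes by the Cauchy–Schwarz inequality. This proves the proposition for bounded covariates, and after a linear change of variables, for any second moment matrix.

In general, apply that result to $X_i'=X_i1\{|X_i|\le R\}$ at the given $n$. The second moment matrix of $X_i'$ tends to $I$ as $R\to\infty$, so the hypothesis on $A$ holds for large $R$. Truncation changes $\log Z_A$ by at most
$$\frac1{2n}\sum_{i,j\le N}\big|X_i^TAX_j-X_i'^TAX_j'\big| .$$
The expectation of this quantity tends to zero by dominated convergence. ∎

### B.2 Proof of Theorem 1

By (1) and Proposition 1,
$$\log\det(I+A)-\operatorname{tr}(AC)\le2\kappa\qquad\text{for all }A\succ-I .$$
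Choose coordinates in which $C=\operatorname{diag}(\nu_j)$, and take $A=\operatorname{diag}(\theta_j)$. For every $\nu\ge0$,
$$\sup_{\theta>-1}\{\log(1+\theta)-\theta\nu\}=\psi(\nu).$$
Optimizing each $\theta_j$ proves the theorem. ∎

### B.3 Proof of Theorem 2

**Part (a).** Let $x=\sqrt{(\log n)/n}$, $M=n/(1-x)$ and $N\sim\mathrm{Poi}(M)$. The Poisson lower tail bound gives
$$p:=\mathbb P(N\ge n)\ge1-e^{-x^2M/2}\ge1-n^{-1/2}.$$
Define a design for this sample as follows. If $N\ge n$, use the given design on the first $n$ units and flip coins for the others. If $N<n$, flip coins for all units.

This design has information $p\kappa$. Its second moment matrix, normalized by $M$, is $I+s(C-I)$, where $s=pn/M\in[1-\delta_n,1]$. Theorem 1 gives $\sum_j\psi(1+s(\nu_j-1))\le2\kappa$. Each summand is nondecreasing in $s\in[0,1]$, which proves (a).

**Part (b).** For $A\succ-I$, put $\Gamma=\Gamma(A)=\frac12\{\operatorname{tr}A-\log\det(I+A)\}$. We first show that
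$$G(n,n)\le\Gamma+c\log n\,\log(n+\Gamma). \tag{3}$$
The idea is to discard the whole sample with probability $1/n$. The sample size then has equal mean and variance, which keeps the cost of each doubling small.

*Step 1: the cost of doubling.* Let $q=1-1/n$ and $K^{(m)}\sim n\cdot\mathrm{Bin}(m,q)$. Its mean and variance both equal $m(n-1)$. Put $g_m=\mathbb EG(K^{(m)},mn)$, so that $g_1=qG(n,n)$. Lemma 2 gives $g_m\le g_{2m}+J/2$. We claim that $J\le\log n+c$ for every $m$.

Write $K_i=nb_i$, with $b_1,b_2$ independent $\mathrm{Bin}(m,q)$ variables. For $k\ge1$, the standard entropy bound on binomial coefficients gives
$$2^{-k}\binom kj\ge(2k)^{-1/2}\exp\{-(2j-k)^2/k\}.$$
Since $K\le2mn$, it follows that
$$J\le\tfrac12\log(4mn)+\mathbb E\Big[\frac{(K_1-K_2)^2}{K};\,K>0\Big]-H(b_1\mid b_1+b_2),$$
where $H$ is Shannon entropy.

Given $b_1+b_2=s$, the variable $b_1$ is hypergeometric, and $(b_1-b_2)^2$ has mean $s(2m-s)/(2m-1)$. The middle term is therefore at most
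$$\frac{n\,\mathbb E(2m-b_1-b_2)}{2m-1}=\frac{2m}{2m-1}\le2 .$$

A binomial variable with variance $v$ has entropy within an absolute constant of $\frac12\log(1+v)$. Indeed, its largest mass is at most $c/\sqrt{1+v}$, and its entropy is at most $\frac12\log\{2\pi e(v+1/12)\}$. The variance of $b_1$ is $mq/n\ge m/(2n)$, so
$$H(b_1\mid b_1+b_2)=2H(b_1)-H(b_1+b_2)\ge\tfrac12\log\{m/(2n)\}-c .$$
Combining these bounds proves the claim.

*Step 2: comparison with a Poisson sample.* The function $\Gamma$ is convex and vanishes at zero. For $0<M\le r$, Proposition 1 applied to $(M/r)A$ gives
$$\mathbb EG(\mathrm{Poi}(M),r)\le\Gamma\big((M/r)A\big)\le(M/r)\Gamma .$$
Since $G$ is nonnegative and nondecreasing in its first argument,
$$G(k,r)\le\frac{(M/r)\,\Gamma}{\mathbb P(\mathrm{Poi}(M)\ge k)}. \tag{4}$$

Let $\eta=1/(2n+\Gamma)$, and let $m$ be the smallest power of two with $m\ge\eta^{-3}$. Set
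$$r=mn,\qquad \mu=qr,\qquad \ell=(1+\eta)\mu,\qquad M=(1+2\eta)\mu .$$
Then $M\le r$ and $\mu\ge m$. Chebyshev's inequality gives $\mathbb P(K^{(m)}>\ell)\le\eta$ and $\mathbb P(\mathrm{Poi}(M)<\ell)\le2\eta$. By (4),
$$G(\lfloor\ell\rfloor,r)\le(1+8\eta)q\Gamma .$$
The integer $r$ is a median of $\mathrm{Poi}(r)$, so (4) also gives $G(r,r)\le2\Gamma$. Since $K^{(m)}\le r$,
$$g_m\le(1+8\eta)q\Gamma+2\eta\Gamma\le q\Gamma+10 .$$
Passing from $g_1$ to $g_m$ takes at most $c\log(n+\Gamma)$ doublings. Together with Step 1, this proves (3).

*Step 3: choice of $A$.* Diagonalize $C$. Put $t_j=\max\{\nu_j,\varepsilon\}$, $A=\operatorname{diag}(1/t_j-1)$ and $\Psi=\sum_j\psi(t_j)$. Then $(1/t_j-1)\nu_j\le1-t_j$, so $\log\det(I+A)-\operatorname{tr}(AC)\ge\Psi$. The formulas
$$\psi(t)=\int_1^t\frac{s-1}{s}\,ds,\qquad\psi(1/t)=\int_1^t\frac{s-1}{s^2}\,ds$$
show that $2\Gamma=\sum_j\psi(1/t_j)\le\Psi/\varepsilon$. Now (1) and (3) give
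$$\Psi\le2\kappa+c\log n\,\log(n+\Psi/\varepsilon).$$
We have $\kappa\le n$ and $\log(n+\Psi/\varepsilon)\le1/\varepsilon+\sqrt{n+\Psi}$. The display therefore implies $\Psi\le cn/\varepsilon$. Substituting this into the logarithm proves (b). ∎

### B.4 Proof of Corollary 1

By Theorem 1 or Theorem 2(a), and Jensen's inequality, $\psi((1-\delta)\bar\nu+\delta)\le2\kappa/d$. This gives (i).

For (ii), return to the original coordinates. We have $C\preceq tI$, so $\Sigma^{-1/2}C\Sigma^{-1/2}\preceq t\Sigma^{-1}$ and $\nu_j\le t/\lambda_j$. The first claim follows because $\psi$ is nonnegative and decreases on $(0,1]$. Each of the first $k$ summands is at least $\psi(\min\{1,t/\lambda_k+\delta\})$, which gives the second claim.

For (iii), take $\varepsilon=4^{-n/d}/n$ in Theorem 2(b). The remainder is $o(d)$. Since $\psi(t)\ge-1-\log t$ and $\kappa\le n\log2$, the arithmetic–geometric mean inequality yields $\bar\nu+\varepsilon\ge e^{-1-o(1)}4^{-n/d}$. ∎

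### B.5 Proof of Theorem 3

Choose coordinates with $C_0=\operatorname{diag}(t_j)$ and $A=\operatorname{diag}(\theta_j)$, where $\theta_j=1/t_j-1$. Since $\psi(t)\ge(1-t)^2/2$ on $(0,1]$,
$$\sum_j(1-t_j)^2\le4\kappa_0,\qquad\|A\|_F^2\le4\kappa_0/\varepsilon^2,\qquad1+\|A\|\le1/\varepsilon. \tag{5}$$
By equality in (1), and by (2), the quantity to be bounded is
$$R=-\mathbb E\log Z_A-\tfrac12\log\det(I+A).$$
We bound it using a sequential design modeled on the Föllmer drift (see Lehec, 2013).

Let the units arrive as a Poisson process of rate $n$ on $[0,1]$, and let $S_t$ be the imbalance accumulated by time $t$. Put
$$M_t=A\{I+(1-t)A\}^{-1},\qquad V_t=M_tS_t .$$
Then $M_1=A$ and $M_t'=M_t^2$. Moreover,
$$\int_0^1\operatorname{tr}M_t\,dt=\log\det(I+A),\qquad\int_0^1\|M_t\|\,dt=\log(1+\|A\|).$$
A unit arriving at time $t$ with covariate $x$ receives sign $z$ with probability $e^{-zu}/(2\cosh u)$, where $u=x^TV_{t-}/\sqrt n$.

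Let $\pi$ be the resulting assignment law, given the covariates and the arrival times $T_i$. Along every path,
$$\tfrac12Q_A(S_1)=\tfrac12\int_0^1|V_t|^2dt+\sum_i\Big\{z_iu_i+\frac{X_i^TM_{T_i}X_i}{2n}\Big\},$$
$$\log\{2^N\pi(z)\}=-\sum_i\{z_iu_i+\log\cosh u_i\}.$$
By the variational principle, the expectation of their sum is at least $-\mathbb E\log Z_A$.

Let $\mathbb E_x$ average over a fresh covariate, so that $n\,\mathbb E_xu^2=|V_{t-}|^2$. The compensation formula and the inequality $u^2/2-\log\cosh u\le u^4/12$ give
$$R\le n\int_0^1\mathbb E\,\mathbb E_x\big[u^2/2-\log\cosh u\big]\,dt\le\frac{L}{12n}\sup_t\mathbb E|V_t|^4. \tag{6}$$

Since $V_{t-}=\sqrt n\,\mathbb E_x[xu]$, we can write
$$V_t=\int_0^t\sqrt n\,M_s\,\mathbb E_x[x(u-\tanh u)]\,ds+\xi_t ,$$
where $\xi$ is the compensated sum of the jumps $z_iM_{T_i}X_i/\sqrt n$. Because $\Sigma=I$, we have $|\mathbb E_x[xf(x)]|^2\le\mathbb E_xf(x)^2$ for every $f$. Also $|u-\tanh u|\le|u|$. The integrand therefore has norm at most $\|M_s\|\,|V_{s-}|$.

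The Burkholder–Davis–Gundy inequality $\mathbb E|\xi_t|^4\le c\,\mathbb E[\xi]_1^2$, with $[\xi]$ the quadratic variation, holds with a dimension-free constant (Kallenberg and Sztencel, 1991). Minkowski's inequality gives $\mathbb E|AX_1|^4\le L\|A\|_F^4$. Hence
$$\mathbb E|\xi_t|^4\le c\,\mathbb E\Big(\frac1n\sum_{i\le N}|AX_i|^2\Big)^2\le c(1+L/n)\|A\|_F^4\le cL\|A\|_F^4 .$$
Gronwall's inequality, applied to the bounded function $(\mathbb E|V_t|^4)^{1/4}$, yields
$$\mathbb E|V_t|^4\le cL(1+\|A\|)^4\|A\|_F^4 .$$
Combining this with (5) and (6) proves the theorem. ∎

### B.6 Proof of Theorem 4

This proof and the next combine a second moment bound with concentration, following Frieze (1990). We use two standard facts. First, standard normal variables $\zeta,\zeta'$ with correlation $\rho$ satisfy
$$\mathbb Ee^{-\eta(\zeta^2+\zeta'^2)/2}=\{1+2\eta+\eta^2(1-\rho^2)\}^{-1/2},\qquad\eta\ge0. \tag{7}$$
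Second, a 1-Lipschitz function $f$ of a standard normal vector satisfies
$$\operatorname{Var}f\le1,\qquad\mathbb Ef\le y+\sqrt{2\log\{1/\mathbb P(f\le y)\}}\quad\text{for all }y. \tag{8}$$

Use the coordinates of B.5, and put $a_0=\sum_j(1-t_j)$. Then $2\kappa_0=\log\det(I+A)-a_0$. Define
$$\mathcal K=\big\{s:\ |Q_A(s)-a_0|\le6\sqrt{\kappa_0},\ \ |As|^2\le16\kappa_0/\varepsilon\big\}.$$
Let $W$ be the fraction of equal-group assignments $z$ with $S(z)\in\mathcal K$.

*First moment.* Under $\mathcal N(0,C_0)$, the variable $Q_A(s)$ has mean $a_0$. By (5), its variance is at most $8\kappa_0$, and $\mathbb E|As|^2\le4\kappa_0/\varepsilon$. So $\mathcal K$ has probability at least $1-\frac29-\frac14>\frac12$ under this law.

The density of $\mathcal N(0,I)$ with respect to $\mathcal N(0,C_0)$ is $\exp\{-\kappa_0+(Q_A(s)-a_0)/2\}$. Each $S(z)$ is $\mathcal N(0,I)$, so
$$\mathbb EW\ge\tfrac12e^{-\kappa_0-3\sqrt{\kappa_0}}=2\alpha .$$

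*Second moment.* For assignments $z,z'$, put $\rho=z^Tz'/n$ and $b=1/(1+\rho^2)$. Since $1\le2b\le2$, Taylor's theorem gives, for $\theta\ge0$,
$$(1+\theta)^{2b}\le1+2b\theta+b(2b-1)\theta^2=1+2b\theta+b^2(1-\rho^2)\theta^2 .$$
Markov's inequality and (7) with $\eta=b\theta_j$ now give
$$\mathbb P\big(S(z),S(z')\in\mathcal K\big)\le e^{b(a_0+6\sqrt{\kappa_0})}\det(I+A)^{-b}\le e^{-2\kappa_0+2\kappa_0\rho^2+6\sqrt{\kappa_0}} .$$

We have $2\kappa_0\le n/2$. For uniform $z'$, the variable $\sqrt n\rho$ is 1-subgaussian, so
$$\mathbb Ee^{n\rho^2/2}\le\sqrt e\,\mathbb Ee^{(n-1)\rho^2/2}\le\sqrt{en}.$$
Restricting $z'$ to equal groups costs a factor of at most $\sqrt{2n}$. Hence $\mathbb EW^2\le3n\,e^{-2\kappa_0+6\sqrt{\kappa_0}}$. Since $1\le\log n\le\sqrt{\kappa_0}$, the Paley–Zygmund inequality gives
$$\mathbb P(W\ge\alpha)\ge\frac{e^{-12\sqrt{\kappa_0}}}{48n}\ge e^{-c\sqrt{\kappa_0}} .$$

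*Concentration.* Let $\Delta$ be the Frobenius distance from the covariate matrix to the closed set $\{W\ge\alpha\}$. By (8), $\mathbb E\Delta^2\le c\sqrt{\kappa_0}$. Moving the matrix by distance $\Delta$ moves every $S(z)$ by at most $\Delta$. So at least a fraction $\alpha$ of the equal-group assignments have $S(z)$ within $\Delta$ of $\mathcal K$. It follows that
$$a\le a_0+6\sqrt{\kappa_0}+8\Delta\sqrt{\kappa_0/\varepsilon}+\Delta^2/\varepsilon .$$
Therefore $\operatorname{tr}(AC)\le\mathbb Ea\le a_0+c\kappa_0^{3/4}/\varepsilon$.

*Conclusion.* The information satisfies
$$\kappa\le\log(1/\alpha)+\tfrac12\log(2n)\le\kappa_0+c\sqrt{\kappa_0}.$$
For normal covariates and fixed $n$, Jensen's inequality gives the bound of Proposition 1 directly, because every $S(z)$ is standard normal. So $D(C\|I)\le\kappa$, as in B.2. By (2),
$$D(C\|C_0)=D(C\|I)-\kappa_0+\tfrac12\{\operatorname{tr}(AC)-a_0\}\le c\kappa_0^{3/4}/\varepsilon .\qquad∎$$

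### B.7 Proof of Theorem 5

The lower bound is Corollary 1(i) with $\kappa\le n\log2$.

For the upper bound, take standard normal covariates. Put $t=v_\gamma$ and $\theta=1/t-1$. The equation $\psi(t)=2\log w$ says that $t=e^{t-1}w^{-2}$. Since $w\ge16$, we have $t\le1/256$ and $(1-t)^2/t\ge2w^2$.

Let $W$ be the fraction of equal-group assignments with $|S(z)|^2\le td$. By Cramér's theorem,
$$\mathbb EW=\mathbb P(\chi_d^2\le td)=e^{-d\psi(t)/2+o(n)}=2^{-n}e^{o(n)} .$$

For a pair of assignments with overlap $\rho=z^Tz'/n$, put $y=(1-|\rho|)/2$, so that $1-\rho^2=4y(1-y)$. By (7), the probability that both assignments qualify is at most
$$e^{\eta td}\{1+2\eta+\eta^2(1-\rho^2)\}^{-d/2}\qquad\text{for every }\eta\ge0 .$$
Taking $\eta=\theta$ and $\eta=\theta/2$ bounds this probability, respectively, by
$$e^{-d\psi(t)}(1-\rho^2)^{-d/2}\qquad\text{and}\qquad e^{-d\psi(t)/2}(1+w^2y)^{-d/2}.$$

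The fraction of pairs with a given $y$ is at most $\exp\{n(h(y)-\log2)+o(n)\}$, where $h$ is the binary entropy in nats. Their contribution to $\mathbb EW^2/(\mathbb EW)^2$ is therefore at most $e^{nE_i(y)+o(n)}$ for either choice of $i$, where
$$E_1(y)=h(y)-\log2-\frac\gamma2\log(1-\rho^2),\qquad E_2(y)=h(y)-\frac\gamma2\log(1+w^2y).$$
We consider three ranges. On each of them the $o(n)$ term is uniform.

1. If $y\ge1/14$, then $1-\rho^2>1/4\ge\gamma$. Hence $-\frac\gamma2\log(1-\rho^2)\le\rho^2/2\le\log2-h(y)$, and $E_1\le0$.

2. If $1/w\le y\le1/14$, then $\frac\gamma2\log(1+w^2y)\ge\frac12\log2>0.34$, while $h(y)\le h(1/14)<0.26$. Hence $E_2\le0$.

3. If $y\le1/w$, concavity gives $\log(1+w^2y)\ge wy\log w$. Hence $E_2\le y\{\log(e/y)-\frac w2\log2\}\le2^{-w/2}$.

There are at most $n+1$ values of $y$, so
$$\mathbb P(W>0)\ge\frac{(\mathbb EW)^2}{\mathbb EW^2}\ge\exp\{-n2^{-w/2}-o(n)\}.$$
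Let $f=\min_z|S(z)|$, with the minimum over equal-group assignments. This function is 1-Lipschitz in the covariate matrix, and the minimizing design has $\bar\nu=\mathbb Ef^2/d$. By (8),
$$\limsup\sqrt{\bar\nu}\le\sqrt t+\sqrt{2/\gamma}\,2^{-w/4}.$$

Finally, $t\ge e^{-1}w^{-2}$, so the ratio of the second term to the first is at most $\sqrt{2e\log_2w}\;w\,2^{-w/4}$. This expression is decreasing for $w\ge256$ and is below $10^{-16}$ at $w=256$. That proves the claim for $\gamma\le1/8$. ∎
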